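\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the scaling limit for weakly pinned\\ Gaussian random fields with two possible candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bolthausen, Chiyonobu and Funaki \cite{BCF} showed that a weakly
pinned Gaussian field on a cylinder selects the pinned profile when its rate
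functional has two minimizers, provided that $d\ge3$ and the pinning is strong.
We give a short proof, based on the FKG inequality and on the first and last
pinned sites of each column. A further argument gives the result for all
$d\ge2$ and all pinning strengths, as conjectured in \cite{BCF}.
\end{abstract}

\section{Introduction and main result}

A Gaussian interface which is held high at the two ends of a cylinder and is
attracted to the level $0$ can either stay flat or descend to that level. We
consider the critical case, where both choices have the same cost at volume
order, and show by elementary means that the interface descends.

\subsection{Weakly pinned Gaussian random fields}

The setting is that of \cite{BCF}. Let $\T_N=\Z/N\Z$,
$D_N=\{0,\ldots,N\}\times\T_N^{d-1}$ and
$D_N^\circ=\{1,\ldots,N-1\}\times\T_N^{d-1}$. Sites are written
$i=(i_1,\ldots,i_d)$. Fix $a,b>0$. On fields $\phi\in\R^{D_N}$ which equal $aN$ on
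$\{i_1=0\}$ and $bN$ on $\{i_1=N\}$, consider the probability measure
\begin{equation}\label{eq:mu}
\mu_N(d\phi)=\frac{\e^{-H(\phi)}}{Z_N^{aN,bN,\eps}}
\prod_{i\in D_N^\circ}\big[\eps\delta_0(d\phi_i)+d\phi_i\big],
\qquad H(\phi)=\frac12\sum_{\langle i,j\rangle}(\phi_i-\phi_j)^2 .
\end{equation}
Here each nearest neighbor bond $\langle i,j\rangle$ is counted once, and $\eps$
is the pinning strength.

\subsection{Scaling and the two candidates}

The macroscopic field $h^N$ on $D=[0,1]\times(\R/\Z)^{d-1}$ takes the value
$\phi_i/N$ on the cube of side $1/N$ centered at $i/N$. Its unnormalized rate
functional is
\[
\Sigma(h)=\frac12\int_D|\nabla h|^2dt-\xi\,|\{h=0\}|,
\]
with the pinning free energy
\begin{equation}\label{eq:xi}
\xi=\xi^\eps=\lim_{\ell\to\infty}\ell^{-d}
\log\big(Z_{\Lambda_\ell}^{0,\eps}/Z_{\Lambda_\ell}^{0}\big),
\qquad\Lambda_\ell=\{1,\ldots,\ell\}^d\subset\Z^d,
\end{equation}
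see \cite{Fu}. We write $Z_\Lambda^{0,\eps}$ for the partition function on $\Lambda$
with $\phi=0$ outside $\Lambda$, and $Z_\Lambda^0$ for its value at $\eps=0$.

Put $\theta=\sqrt{2\xi}$. The two candidates depend only on the first
coordinate $t_1$. They are
\[
\bar h(t_1)=(1-t_1)a+t_1b,\qquad
\hat h(t_1)=\max\{a-\theta t_1,\ 0,\ b-\theta(1-t_1)\},
\]
where $\hat h$ is defined when $a+b<\theta$. The critical case
$\Sigma(\bar h)=\Sigma(\hat h)$ is therefore
\begin{equation}\label{eq:crit}
a+b<\theta,\qquad \tfrac12(a-b)^2=\theta(a+b)-\xi ,
\end{equation}
or equivalently $\sqrt a+\sqrt b=(2\xi)^{1/4}$. We use $\Sigma$ only through
\eqref{eq:crit}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\eps>0$, and suppose that \eqref{eq:crit} holds. Then, for every
$\alpha<1/2$,
\[
\lim_{N\to\infty}\mu_N\big(\|h^N-\hat h\|_{L^2(D)}\le N^{-\alpha}\big)=1 .
\]
In particular, $\mu_N(\|h^N-\hat h\|_{L^1(D)}\le\delta)\to1$ for every $\delta>0$.
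\end{theorem}

For $d\ge3$ and large $\eps$, the second assertion is Theorem 1.2 of \cite{BCF},
where a rate $N^{-\alpha}$ with some $\alpha>0$ is also obtained. It is
conjectured there that both restrictions can be removed. The one-dimensional
problem was solved in \cite{BFO}, \cite{FO}.

\subsection{Outline of the proof}

Throughout, $N$ is large, and $c,C>0$ denote constants which depend only on
$d,a,b,\eps$. A \emph{layer} is a set $\{j\}\times\T_N^{d-1}$ and a \emph{column}
is a set $\{0,\ldots,N\}\times\{y\}$. There are
\[
M=N^{d-1}
\]
columns, and $k(P)$ denotes the number of those which meet a set $P$. Let
$\cP=\{i\in D_N^\circ:\phi_i=0\}$ be the pinned set. We prove the lower bound
\begin{equation}\label{eq:I}
\Xi_N:=Z_N^{aN,bN,\eps}/Z_N^{aN,bN,0}\ge\e^{cM},
\end{equation}
the upper bound
\begin{equation}\label{eq:II}
\Xi_N\,\mu_N\big(k(\cP)\le M/2\big)\le2,
\end{equation}
and, for $\alpha<1/2$, the concentration estimate
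\begin{equation}\label{eq:III}
\lim_{N\to\infty}\mu_N\big(k(\cP)>M/2,\ \|h^N-\hat h\|_{L^2(D)}>N^{-\alpha}\big)=0.
\end{equation}
The first two give $\mu_N(k(\cP)\le M/2)\to0$, and Theorem \ref{thm:main} then
follows from the third.

The main idea is to classify pinned sets by their first and last sites in each
column. This costs an entropy $O(\log N)$ for each column that is met. The sum
over the sites in between is at most $\e^\xi$ per site, up to a constant factor
per column, however rough the region is (Section \ref{sec:2}). On the other hand,
each column in the minority, met or not met, costs an energy $cN$ (Section
\ref{sec:3}). A union bound then gives both \eqref{eq:II} and \eqref{eq:III}
(Section \ref{sec:5}). This replaces the random walk and Green's function
estimates, the capacity bound and the coarse graining of \cite{BCF}, the last of
which goes back to \cite{BI}.

Section \ref{sec:4} proves \eqref{eq:I} for large $\eps$, so that \emph{Sections
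\ref{sec:2}--\ref{sec:5} are a complete proof of the theorem of \cite{BCF}}.
Section \ref{sec:6} serves only to extend \eqref{eq:I} to every $\eps>0$.

No result of \cite{BCF} is used, but three ideas are taken from it: the division
into three estimates, the splitting of the energy into longitudinal and
transverse parts, and the pinning of whole layers in Section \ref{sec:4}. The FKG
property of the pinned set and the resulting monotonicity in the domain are in
\cite[Lemma 2.1]{BV}. Adding sites one at a time and averaging over translations
are familiar devices for supermodular set functions and for entropy, cf.\
\cite{Sh}, \cite{CGFS}. Section \ref{sec:6} uses positivity of transfer
operators, a form of reflection positivity (applied to wetting in \cite{V}), and
a count of sparse pinned sets in the spirit of \cite{DV}, \cite{BV}.

\section{Estimates on partition functions}\label{sec:2}

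We use the following form of the \textbf{FKG inequality} \cite{FKG}, \cite{KR}.
On a finite product of Borel subsets of $\R$, let $f$ be a probability density
with respect to a product of $\sigma$-finite measures, such that
$f(x\vee y)f(x\wedge y)\ge f(x)f(y)$ for all $x,y$. Then any two increasing square
integrable functions have nonnegative covariance under $f$.

\subsection{Weights of pinned sets}

Let $\Lambda$ be a finite subset of $\Z^d$ or of a cylinder $\Z\times\T_n^{d-1}$,
$n\ge3$. For $P,S\subset\Lambda$ put
\[
w_\Lambda(P)=\eps^{|P|}\frac{Z^0_{\Lambda\setminus P}}{Z^0_\Lambda},\qquad
W_\Lambda(S)=\sum_{P\subset S}w_\Lambda(P),\qquad
W_\Lambda=W_\Lambda(\Lambda)=\frac{Z_\Lambda^{0,\eps}}{Z_\Lambda^0},
\]
and let $\nu_{\Lambda,S}$ be the probability measure on subsets of $S$
proportional to $w_\Lambda$. These quantities factorize over the connected
components of $\Lambda$, and for $\Gamma\subset S$,
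\begin{equation}\label{eq:cut}
\sum_{P:\,\Gamma\subset P\subset S}w_\Lambda(P)
=w_\Lambda(\Gamma)\,W_{\Lambda\setminus\Gamma}(S\setminus\Gamma).
\end{equation}
The \emph{seam} of a cylinder is the set of sites at which one of
$i_2,\ldots,i_d$ is $0$. A set which avoids the seam can be viewed as a subset of
$\Z^d$ without changing its partition functions.

Let $G_\Lambda(i)$ be the variance of $\phi_i$, $i\in\Lambda$, for the Gaussian
field without pinning which vanishes outside $\Lambda$. It is the supremum of
$f_i^2/(2H(f))$ over all $f\ne0$ supported in $\Lambda$. Hence it increases with
$\Lambda$, and
\begin{equation}\label{eq:G}
\frac1{2d}\le G_\Lambda(i)\le\dist(i,\Lambda^c),
\end{equation}
where $\dist$ is the graph distance. For the lower bound take $f=1_{\{i\}}$, and
for the upper bound apply Schwarz's inequality along a shortest path. Evaluating
the density of $\phi_i$ at $0$, we find
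\begin{equation}\label{eq:ratio}
\frac{w_\Lambda(P\cup\{i\})}{w_\Lambda(P)}
=\frac{\eps}{\sqrt{2\pi G_{\Lambda\setminus P}(i)}},\qquad i\in\Lambda\setminus P.
\end{equation}
This ratio increases with $P$, which is the hypothesis of the FKG inequality for
$\nu_{\Lambda,S}$.

A connected set $\Gamma\subset\Lambda$ can be enumerated so that the first site
is closest to $\Lambda^c$ and every other site is adjacent to an earlier one.
Therefore \eqref{eq:G} and \eqref{eq:ratio} give
\begin{equation}\label{eq:wall}
w_\Lambda(\Gamma)\ge\dist(\Gamma,\Lambda^c)^{-1/2}\big(\eps/\sqrt{2\pi}\big)^{|\Gamma|}
\qquad\text{for connected }\Gamma\ne\emptyset .
\end{equation}

\subsection{Adding one site at a time}

For $i\in\Lambda\setminus S$ define
\begin{equation}\label{eq:rho}
\rho_\Lambda(i|S)=\log\frac{W_\Lambda(S\cup\{i\})}{W_\Lambda(S)}
=\log\bigg(1+\sum_{P\subset S}\nu_{\Lambda,S}(P)
\frac{\eps}{\sqrt{2\pi G_{\Lambda\setminus P}(i)}}\bigg).
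\end{equation}
By \eqref{eq:G}, this is at most $\kappa:=\log(1+\eps\sqrt{d/\pi})$.

\begin{lemma}\label{lem:mono}
If $\Lambda'\subset\Lambda$, $S\cap\Lambda'\subset S'\subset\Lambda'$ and
$i\in\Lambda'\setminus S'$, then $\rho_\Lambda(i|S)\le\rho_{\Lambda'}(i|S')$.
\end{lemma}

\begin{proof}
Let $U=S'\cup(\Lambda\setminus\Lambda')$, so that $S\subset U$. For both sides,
the sum in \eqref{eq:rho} is a conditional expectation under $\nu_{\Lambda,U}$ of
the increasing function \eqref{eq:ratio}. On the left we condition on the
decreasing event $\{P\subset S\}$, and on the right on the increasing event
$\{P\supset\Lambda\setminus\Lambda'\}$. Now apply the FKG inequality.
\end{proof}

For $\Lambda\subset\Z^d$ write
$\rho_\Lambda(i)=\rho_\Lambda(i|\{j\in\Lambda:j\prec i\})$, where $\prec$ is the
lexicographic order. Then $\log W_\Lambda=\sum_{i\in\Lambda}\rho_\Lambda(i)$.

\begin{lemma}\label{lem:xi}
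{\rm (1)} For every finite $\Lambda\subset\Z^d$ and $i\in\Lambda$, we have
$\rho_\Lambda(i)\ge\xi$. In particular, $W_\Lambda\ge\e^{\xi|\Lambda|}$ and
$\xi\le\kappa$.\\
{\rm (2)} The box $Q=\Lambda_{N-1}$ satisfies $\log W_Q\le\xi|Q|+CM$.
\end{lemma}

\begin{proof}
(1) All but $O(\ell^{d-1})$ sites $j\in\Lambda_\ell$ satisfy
$\Lambda+j-i\subset\Lambda_\ell$. For these, Lemma \ref{lem:mono} gives
$\rho_{\Lambda_\ell}(j)\le\rho_{\Lambda+j-i}(j)=\rho_\Lambda(i)$. For the others,
$\rho_{\Lambda_\ell}(j)\le\kappa$. Thus
$\log W_{\Lambda_\ell}\le\ell^d\rho_\Lambda(i)+O(\ell^{d-1})$, and the claim
follows from \eqref{eq:xi}.

(2) For $m\ge2$, let $\Gamma$ be the set of sites of $\Lambda_{mN-1}$ with a
coordinate divisible by $N$. It is connected, reaches the boundary, has at most
$dm^dM$ sites, and cuts $\Lambda_{mN-1}$ into $m^d$ translates of $Q$. By
\eqref{eq:cut} and \eqref{eq:wall},
$\log W_{\Lambda_{mN-1}}\ge m^d(\log W_Q-CM)$. Dividing by $m^d$ and letting
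$m\to\infty$, we get $\xi N^d\ge\log W_Q-CM$. Finally, $N^d-|Q|\le dM$.
\end{proof}

The next estimate is the key one. Its error term does not involve the size of
the boundary of $S$.

\begin{proposition}\label{prop:W}
For every $S\subset D_N^\circ$, we have
$\log W_{D_N^\circ}(S)\le\xi|S|+Ck(S)$.
\end{proposition}

\begin{proof}
Removing the seam from $D_N^\circ$ leaves $Q$. Put $\beta(i)=\rho_Q(i)-\xi$ on
$Q$ and $\beta(i)=\kappa-\xi$ on $D_N^\circ\setminus Q$, a set of at most $dM$
sites. By Lemma \ref{lem:xi}, $\beta\ge0$ and $\sum_i\beta(i)\le CM$.

Build up $S$ by adding first the sites of $S\cap Q$ in lexicographic order, and
then the remaining ones. Bounding the increments \eqref{eq:rho} by Lemma
\ref{lem:mono} with $\Lambda'=Q$ and by $\kappa$, respectively, we obtain
\[
\log W_{D_N^\circ}(S)-\xi|S|\le\sum_{i\in S}\beta(i).
\]
The left hand side is invariant under the $M$ translations of $S$ along
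$\T_N^{d-1}$. Since $S$ has at most $k(S)$ sites in each layer, a given site is
covered by at most $k(S)$ of these translates. Hence the average of the right
hand side over the translates is at most $k(S)M^{-1}\sum_i\beta(i)\le Ck(S)$.
\end{proof}

\section{Stability result}\label{sec:3}

For $P\subset D_N^\circ$, let $u^P$ minimize $H$ among the fields on $D_N$ which
have boundary values $aN,bN$ and vanish on $P$. It is harmonic on
$D_N^\circ\setminus P$, and nonnegative by the maximum principle. Note that
$H(u^\emptyset)=MN(a-b)^2/2$. The \emph{hull} $S(P)$ is obtained from $P$ by
filling in, in each column, all sites between the first and the last site of $P$.
Define the excess energy
\[
\cE(P)=H(u^P)-H(u^\emptyset)-\xi\big(|S(P)|-k(P)\big).
\]
Expand the product in \eqref{eq:mu} and shift the field by $u^P$. This shows that,
given $\cP=P$, the field $\phi-u^P$ is the centered Gaussian field on
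$D_N^\circ\setminus P$, and that
\begin{equation}\label{eq:exp}
\begin{aligned}
\Xi_N\,\mu_N(\cP=P)&=w_{D_N^\circ}(P)\,\e^{-H(u^P)+H(u^\emptyset)}\\
&=w_{D_N^\circ}(P)\,\e^{-\xi|S(P)|+\xi k(P)-\cE(P)} .
\end{aligned}
\end{equation}
Let $\hat u_i=N\hat h(i_1/N)$ and $\bar u_i=N\bar h(i_1/N)$, and let $\|\cdot\|$
be the Euclidean norm on $\R^{D_N^\circ}$.

\begin{proposition}\label{prop:stab}
{\rm (1)} If $k(P)\le M/2$, then $\cE(P)\ge cNk(P)$.\\
{\rm (2)} If $k(P)>M/2$, then $\|u^P-\hat u\|^2\le18N^2\cE(P)$.
\end{proposition}

\begin{proof}
Write $u=u^P$, $k=k(P)$ and $\cE=\cE(P)$. Fix a column $y$ and put $g_j=u(j,y)$.
If the column misses $P$, let $\sigma_j=b-a$ for all $j$. Otherwise, let $l\le r$
be the positions of its first and last sites in $P$, and let
$\sigma_j=-\theta,\,0,\,\theta$ for $j\le l$, $l<j\le r$, $j>r$, respectively. Set
\[
e_y=\frac12\sum_{j=1}^N(g_j-g_{j-1}-\sigma_j)^2 .
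\]
Expanding the square, with $g_l=g_r=0$ in the second case, we get
\[
\frac12\sum_{j=1}^N(g_j-g_{j-1})^2=e_y+
\begin{cases}
N(a-b)^2/2&\text{if the column misses }P,\\
N\big(\theta(a+b)-\xi\big)+\xi(r-l)&\text{otherwise.}
\end{cases}
\]
Summing over $y$ and using \eqref{eq:crit} gives
\begin{equation}\label{eq:squares}
\cE=\sum_ye_y+H^\perp(u),
\end{equation}
where $H^\perp$ is the part of $H$ coming from the bonds inside the layers.

Let $v$ equal $\hat u$ on the columns which meet $P$, and $\bar u$ on the others.
We claim that $|u-v|\le\Delta:=\sqrt{2Ne_y}$ on the column $y$. By Schwarz's
inequality, $\sum_j|g_j-g_{j-1}-\sigma_j|\le\Delta$, which proves the claim if the
column misses $P$. If it meets $P$, then $v(j,y)$ is the largest of the three numbers
\[
aN-\theta j,\qquad0,\qquad bN-\theta(N-j).
\]
Each of them is at most $g_j+\Delta$, because $|\sigma|\le\theta$ and $g\ge0$.
Moreover, $g_j$ is within $\Delta$ of the first if $j\le l$, of the second if
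$l\le j\le r$, and of the third if $j\ge r$. This proves the claim, and so
\begin{equation}\label{eq:uv}
\|u-v\|^2\le2N^2\cE .
\end{equation}

Let $\Pi$ be the orthogonal projection which averages over each layer. The
Laplacian on $\T_N^{d-1}$ has spectral gap $4\sin^2(\pi/N)\ge16/N^2$, so that
$\|u-\Pi u\|^2\le N^2H^\perp(u)/8\le N^2\cE/8$. Therefore
$\|v-\Pi v\|\le\|u-v\|+\|u-\Pi u\|\le2N\sqrt{\cE}$. As $v$ takes only two values
on each layer, this reads
\[
\frac{k(M-k)}M\,J\le4N^2\cE,\qquad\text{where}\quad
J=N^2\sum_{j=1}^{N-1}\big(\bar h(j/N)-\hat h(j/N)\big)^2\ge cN^3 .
\]
For $k\le M/2$ this gives (1). For $k>M/2$ it gives
$\|v-\hat u\|^2=(M-k)J\le8N^2\cE$, and (2) follows from \eqref{eq:uv}.
\end{proof}

\section{Proof of the lower bound \eqref{eq:I} for large $\eps$}\label{sec:4}

Let $l=\lceil aN/\theta\rceil$, $r=N-\lceil bN/\theta\rceil$ and
\[
S=\{l,\ldots,r\}\times\T_N^{d-1},\qquad
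B=\{l+1,\ldots,r-1\}\times\{1,\ldots,N-1\}^{d-1}.
\]
The set $\Gamma=S\setminus B$ consists of two layers and the seam between them. It
is connected and $|\Gamma|\le(d+1)M$. If $\Gamma\subset P\subset S$, then $S(P)=S$
and $k(P)=M$, while $u^P$ vanishes on $S$ and is linear in $i_1$ on either side.
By \eqref{eq:squares},
\[
\cE(P)=M\bigg(\frac{(aN-\theta l)^2}{2l}+\frac{(bN-\theta(N-r))^2}{2(N-r)}\bigg)
\le\frac{CM}N .
\]
Sum \eqref{eq:exp} over these $P$. By \eqref{eq:cut}, \eqref{eq:wall} and Lemma
\ref{lem:xi}-(1),
\[
\Xi_N\ge w_{D_N^\circ}(\Gamma)\,W_B\,\e^{-\xi|S|+\xi M-CM/N}
\ge N^{-1/2}\Big(\frac{\eps\e^{-\xi}}{\sqrt{2\pi}}\Big)^{|\Gamma|}\e^{\xi M-CM/N}.
\]
For $\eps\ge1$, the bound $\xi\le\kappa$ shows that the quantity in parentheses
is at least $1/K$, with $K=\sqrt{2\pi}+\sqrt{2d}$. Also
$\e^\xi\ge\eps/\sqrt{2\pi}$, by \eqref{eq:wall} applied to the whole box
$\Lambda_\ell$. Hence \eqref{eq:I} holds whenever $\eps>\sqrt{2\pi}\,K^{d+1}$.

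\section{Proof of the upper bounds \eqref{eq:II} and \eqref{eq:III}}\label{sec:5}

At most $(MN^2)^k=N^{(d+1)k}$ hulls meet exactly $k$ columns. The sets $P$ with a
given hull $S$ have total weight at most $W_{D_N^\circ}(S)$. Thus \eqref{eq:exp}
and Proposition \ref{prop:W} yield
\begin{equation}\label{eq:union}
\Xi_N\sum_{P:\,k(P)=k}\mu_N(\cP=P)\,\e^{\cE(P)}\le N^{(d+1)k}\e^{Ck}\le N^{(d+2)k}.
\end{equation}
By Proposition \ref{prop:stab}-(1), it follows that
\[
\Xi_N\,\mu_N\big(k(\cP)\le M/2\big)\le\sum_{k\ge0}\big(N^{d+2}\e^{-cN}\big)^k\le2,
\]
which is \eqref{eq:II}.

Since $\Xi_N\ge1$, summing \eqref{eq:union} over $k\le M$ also gives
\begin{equation}\label{eq:tail}
\mu_N\big(\cE(\cP)>(d+3)M\log N\big)\le2N^{-M}.
\end{equation}
Now let $k(P)>M/2$ and $\cE(P)\le(d+3)M\log N$. Given $\cP=P$, each $\phi_i$ has
mean $u_i^P$ and, by \eqref{eq:G}, variance at most $N$. So Proposition
\ref{prop:stab}-(2) shows that
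\[
E^{\mu_N}\big[\|\phi-\hat u\|^2\,\big|\,\cP=P\big]
\le\|u^P-\hat u\|^2+N^{d+1}\le CN^{d+1}\log N .
\]
As $\hat h$ is Lipschitz continuous,
$\|h^N-\hat h\|_{L^2(D)}\le N^{-1-d/2}\|\phi-\hat u\|+C/N$. By Chebyshev's
inequality,
\[
\mu_N\big(\|h^N-\hat h\|_{L^2(D)}>N^{-\alpha}\,\big|\,\cP=P\big)\le CN^{2\alpha-1}\log N .
\]
Together with \eqref{eq:tail}, this proves \eqref{eq:III}. The proof of Theorem
\ref{thm:main} for $d\ge2$ and large $\eps$ is complete.

\section{Proof of the lower bound \eqref{eq:I} for every $\eps>0$}\label{sec:6}

We compare our field with one which runs from $aN$ to $-bN$ with slope close to
$-\theta$ on a shorter cylinder. That field has to cross the level $0$, and it
gains a factor $\e^{cM}$ from the pinning there.

Let $D_{L,n}^\circ=\{1,\ldots,L-1\}\times\T_n^{d-1}$ for $L\ge2$ and $n\ge3$. Let
$Z_L^\eps(s,t)$ be the partition function on $D_{L,N}^\circ$ with the constant
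boundary values $s$ on the left and $t$ on the right. Put
\[
F_L(s,t)=\log\frac{Z_L^\eps(s,t)}{Z_L^\eps(0,0)},\qquad
R_L(s,t)=\frac{Z_L^\eps(s,t)}{Z_L^0(s,t)},\qquad W_L=W_{D_{L,N}^\circ}.
\]
Thus $\Xi_N=R_N(aN,bN)$. Since $Z_L^0(s,t)=\e^{-M(s-t)^2/(2L)}Z_L^0(0,0)$,
\begin{equation}\label{eq:RF}
\log R_L(s,t)=F_L(s,t)+\log W_L+\frac{M(s-t)^2}{2L}.
\end{equation}

\subsection{Reflection of a boundary value}

\begin{lemma}\label{lem:reflect}
For $s,t\ge0$ and $2\le L\le N$, we have $F_N(s,t)\ge F_L(s,-t)$.
\end{lemma}

\begin{proof}
The derivative $\partial_s\partial_tF_L$ is the covariance of $\sum_y\phi(1,y)$
and $\sum_y\phi(L-1,y)$. It is nonnegative on $\R^2$, by the FKG inequality for
the density proportional to $\e^{-H}$ with respect to
$\prod_i[\eps\delta_0(d\phi_i)+d\phi_i]$. Integrate it over $[0,s]\times[-t,0]$ and
over $[0,s]\times[0,t]$. As $F_L(0,0)=0$ and $F_L(0,-t)=F_L(0,t)=F_L(t,0)$, we get,
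for every $L$,
\[
F_L(s,-t)\le F_L(s,0)+F_L(t,0)\le F_L(s,t).
\]
It remains to show that $F_L(s,0)\le F_N(s,0)$. Let $\mathcal H(P)$ be the minimum
of $H$ over the fields on $D_N$ which have boundary values $s,0$ and vanish on $P$.
It increases with $P$. Now $\e^{F_N(s,0)}$ is the expectation of $\e^{-\mathcal H}$
under $\nu_{D_N^\circ,D_N^\circ}$, and $\e^{F_L(s,0)}$ is the same expectation
conditioned on the increasing event
$\{P\supset D_N^\circ\setminus D_{L,N}^\circ\}$. The FKG inequality finishes the
proof.
\end{proof}

From now on, $s=aN$, $t=bN$ and $L_N=\lceil(s+t)/\theta\rceil$. By
\eqref{eq:crit}, $L_N\le N$.

\subsection{The gain at the crossing}

\begin{lemma}\label{lem:cross}
We have $R_{L_N}(s,-t)\ge\e^{cM}$.
\end{lemma}

\begin{proof}
Let $\Lambda=D_{L_N,N}^\circ$ and let $u$ be the linear field from $s$ to $-t$. Its
slope is at most $\theta$ in absolute value, so $|u|\le\theta$ on some layer of
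$\Lambda$. For a subset $P$ of this layer, $u-u1_P$ vanishes on $P$. Since $u$ is
harmonic, $H(u-u1_P)-H(u)=H(u1_P)\le d\theta^2|P|$. As in the first line of
\eqref{eq:exp}, we obtain
\[
R_{L_N}(s,-t)\ge\sum_Pw_\Lambda(P)\,\e^{-d\theta^2|P|},
\]
where $P$ runs over the subsets of the layer.

Take a nearest neighbor path which visits each site of the layer once. Mark off
$m=\lfloor M/\ell\rfloor$ consecutive blocks of $\ell$ sites along it, and keep
only the $\ell^m$ sets $P$ which consist of one site from each block. Successive
sites of such a set are within distance $2\ell$, so that
$w_\Lambda(P)\ge N^{-1/2}(\eps/\sqrt{4\pi\ell})^m$ by \eqref{eq:G} and
\eqref{eq:ratio}. Hence
\[
R_{L_N}(s,-t)\ge N^{-1/2}\Big(\eps\e^{-d\theta^2}\sqrt{\ell/(4\pi)}\Big)^m,
\]
and it suffices to fix $\ell$ so large that the quantity in parentheses exceeds $2$.
\end{proof}

\subsection{Changing the length of the cylinder}

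\begin{lemma}\label{lem:length}
We have $\log W_N-\log W_{L_N}\ge\xi(N-L_N)M-o(M)$.
\end{lemma}

\begin{proof}
Put $f^\eps(L,n)=n^{1-d}\log Z^{0,\eps}_{D_{L,n}^\circ}$, so that
$\log W_L=M\big(f^\eps(L,N)-f^0(L,N)\big)$.

\emph{Step 1: the case without pinning.} For $p\in(\R/\Z)^{d-1}$ define
$\gamma(p)\ge0$ by $\sinh^2(\gamma/2)=\sum_m\sin^2(\pi p_m)$. Fourier
transformation in the periodic directions splits the matrix of the quadratic form
$2H$ into tridiagonal blocks of size $L-1$, with $2\cosh\gamma$ on the diagonal and
$-1$ next to it. Such a block has determinant $\sinh(L\gamma)/\sinh\gamma$, read as
$L$ when $\gamma=0$. Therefore
\[
f^0(L,n)=\frac{L-1}2\log2\pi-\frac1{2n^{d-1}}\sum_{p\in(n^{-1}\Z/\Z)^{d-1}}
\log\frac{\sinh L\gamma(p)}{\sinh\gamma(p)} .
\]
Let $q=\frac12\log2\pi-\frac12\int\gamma\,dp$. Since
$\sinh L\gamma\le\e^{L\gamma}$ and $\log\sinh\gamma$ is integrable,
\begin{equation}\label{eq:g1}
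\lim_{n\to\infty}f^0(L,n)\ge qL-C .
\end{equation}
The function $\gamma$ is Lipschitz continuous, and smooth except at $0$. Its mean
over a cube of side $1/N$ thus differs from its value at the center by $O(1/N)$,
and by $O(1/N^2)$ outside any fixed neighborhood of $0$. So, for $n=N$, we have
$M^{-1}\sum_p\gamma(p)=\int\gamma\,dp+o(1/N)$. As
$\sinh N\gamma/\sinh L\gamma\ge\e^{(N-L)\gamma}$ for $L\le N$, it follows that
\begin{equation}\label{eq:g2}
f^0(N,N)-f^0(L_N,N)\le q(N-L_N)+o(1).
\end{equation}

\emph{Step 2: $f^\eps(L,n)$ is convex in $L$ and nonincreasing in $n$.} Cut the
cylinder into slices perpendicular to one coordinate axis, and let $V(\psi)$ be the
energy of the bonds within a slice with configuration $\psi$. The kernel
\[
T(\psi,\psi')=\e^{-V(\psi)/2}\,\e^{-|\psi-\psi'|^2/2}\,\e^{-V(\psi')/2}
\]
defines a bounded operator on $L^2(\prod_i[\eps\delta_0(d\psi_i)+d\psi_i])$. It is
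positive semidefinite, because the Gaussian kernel is.

For the first axis, the partition function is $\langle\chi,T^{L-2}\chi\rangle$ with
$\chi(\psi)=\e^{-V(\psi)/2-|\psi|^2/2}$. This is log-convex in $L$ by Schwarz's
inequality. For the other axes, allow different periods $n_2,\ldots,n_d\ge3$. For
the $m$th axis, $V$ includes bonds to the two ends of the cylinder, so it is a
positive definite quadratic form and $T$ is Hilbert--Schmidt. The partition function
is $Z=\operatorname{Tr}T^{n_m}$. Hence $Z^{1/n_m}$ is the $\ell^{n_m}$-norm of the
sequence of eigenvalues of $T$, and is nonincreasing in $n_m$. Thus
$Z^{1/(n_2\cdots n_d)}$ is nonincreasing in each period.

\emph{Step 3.} Let $z(L,n)=f^\eps(L,n)-(q+\xi)L$. The seam of $D_{L,n}^\circ$ is
connected and has at most $dLn^{d-2}$ sites. Pinning it, we get from
\eqref{eq:cut}, \eqref{eq:wall} and Lemma \ref{lem:xi}-(1) that
\[
\liminf_{n\to\infty}n^{1-d}\log W_{D_{L,n}^\circ}\ge\xi(L-1).
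\]
With \eqref{eq:g1} and the monotonicity in $n$, this shows that
$z_*=\inf_{L,n}z(L,n)$ is finite. Given $\eta>0$, choose $L_0,n_0$ with
$z(L_0,n_0)\le z_*+\eta$. For $N\ge n_0$,
\[
z(L_0,N)\le z_*+\eta\le z(N,N)+\eta .
\]
For large $N$ we have $L_0\le L_N\le N$, and convexity gives
$z(L_N,N)\le z(N,N)+\eta$. In other words,
\[
f^\eps(N,N)-f^\eps(L_N,N)\ge(q+\xi)(N-L_N)-\eta .
\]
Since $\eta$ is arbitrary, subtracting \eqref{eq:g2} proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:I}]
Write $L=L_N$. By \eqref{eq:RF} and Lemma \ref{lem:reflect},
\[
\log\Xi_N\ge\log R_L(s,-t)+\log\frac{W_N}{W_L}
+M\bigg(\frac{(s-t)^2}{2N}-\frac{(s+t)^2}{2L}\bigg).
\]
By \eqref{eq:crit}, $(s-t)^2/(2N)=\theta(s+t)-\xi N$. The expression in
parentheses is therefore
\[
-\xi(N-L)-\frac{(s+t-\theta L)^2}{2L}=-\xi(N-L)+O(1/N).
\]
Lemmas \ref{lem:cross} and \ref{lem:length} now give $\log\Xi_N\ge cM-o(M)$. This
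proves \eqref{eq:I}, and with it Theorem \ref{thm:main}, for all $d\ge2$ and
$\eps>0$.
\end{proof}

\end{document}
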